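# A short proof that Joly's barcode does not depend on the transverse foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joly associated a barcode with each Le Calvez foliation of a Hamiltonian surface homeomorphism with finitely many fixed points. He proved that it equals a barcode defined without any foliation. We give a short, elementary proof of this theorem in full generality. The key step is an inequality between the actions at the ends of two crossing Brouwer lines. It holds because modifying a set inside a compact region does not change the flux into it. We also give short proofs of Joly's comparisons with Morse-type barcodes.

## 1. Introduction

Let $f$ be a Hamiltonian homeomorphism of a closed oriented surface, with finitely many fixed points. Let $I$ be a maximal isotopy from the identity to $f$. Le Calvez [LC1] proved that there are singular foliations $\mathcal F$ transverse to $I$, and that they behave like gradient flows. They are far from unique.

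The Floer barcode of a homeomorphism is defined by approximation [LSV]. Seeking a direct construction, Joly [J] defined a barcode $\beta_{\mathcal F}$ from the graph of leaves of $\mathcal F$. He defined another, $\beta_>$, from the graph of all *connexions*, which involves no foliation. His main theorem [J, Theorems 1.5, 1.6 and 7.1] is
$$\beta_{\mathcal F}=\beta_> .$$

**The previous proof.** Joly's proof is the only one I know of. It uses:

- a local normal form at saddles and a description of the frontiers of basins [J, §5.1];
- a hyperbolic metric on the punctured surface and its circle at infinity;
- Kerékjártó's theorem on Jordan domains, to build new connexions from crossing ones [J, Lemma 6.3];
- separate arguments for sinks, saddles and sources [J, Lemma 7.3].

The argument for sinks relies on local rotation sets, an index theorem of Le Roux [LR], and Yan's theorem on periodic orbits near a fixed point [Y].

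**What is new.** We prove the same theorem without any of these steps. There are three changes.

1. We construct no new connexions. An inequality between actions is enough, and it follows from a flux computation (Lemmas 1 and 2).
2. We need no description of the frontier of a basin. Two general facts about foliations (Lemmas 3 and 4) handle all singularities at once.
3. The fact that no connexion starts at a sink, for which Yan's theorem was used, becomes an immediate consequence of the main step.

The whole proof is in Section 3. It uses no result of [J]. From surface dynamics it uses only the background needed to define the two barcodes, recalled in Section 2.

Section 4 reproves Joly's comparison theorems [J, Theorems 1.2, 1.3 and 1.7], allowing equal action values and degenerate critical points. An Euler characteristic count replaces the combinatorial induction and the cutting of basins in [J, §5.2].

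**Credit.** The reduction to components of sublevel graphs is Joly's. So is the idea of testing a connexion against a lifted leaf in the frontier of a basin. Lemma 2 is a numerical substitute for his Lemma 6.3. Lemma 3 is the usual broken-trajectory argument of Morse theory, and Lemma 4 belongs to the elementary theory of plane foliations.

## 2. Definitions and statement

Let $\Sigma$ be a closed connected oriented surface. Let $I=(f_s)_{s\in[0,1]}$ be an isotopy from the identity to a homeomorphism $f$ with finitely many fixed points. We assume that it is *Hamiltonian*: $f$ preserves a finite Borel measure $\mu$ of full support, whose rotation vector for $I$ is zero.

Let $X$ be the set of points fixed throughout $I$, and put $S=\Sigma\setminus X$. Let $\pi:\tilde S\to S$ be the universal cover, which is a plane. Lifting $I$ from the identity gives a lift $\tilde f$ of $f$ that commutes with the deck transformations. We assume that $I$ is *maximal*, that is, $\tilde f$ has no fixed point.

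### Connexions and action

An *arc* from $x\in X$ to $y\in X$ is a path $\delta:[0,1]\to\Sigma$ from $x$ to $y$ such that $\delta|_{(0,1)}$ lies in $S$ and has injective lifts. Each lift $\tilde\delta$ is a properly embedded oriented line. We write $L(\tilde\delta)$ for its open left side.

The arc is a *connexion* if $\tilde\delta$ is a Brouwer line, that is,
$$\tilde f\big(\overline{L(\tilde\delta)}\big)\subset L(\tilde\delta).$$

The algebraic intersection number of an arc $\delta$ with the trajectory of $z\in S$ is
$$c_\delta(z)=\sum_{\tilde z\in\pi^{-1}(z)}\Big(\mathbf 1_{L(\tilde\delta)}(\tilde f\tilde z)-\mathbf 1_{L(\tilde\delta)}(\tilde z)\Big).$$
The sum is finite: $\delta$ is proper in $S$, so only finitely many lifts of the trajectory meet $\tilde\delta$.

The *action* $A:X\to\mathbb R$ is defined, up to a constant, by $A(x)-A(y)=\int_S c_\delta^*\,d\mu$. Here $c_\delta^*(z)$ is the limit of $\frac1n\sum_{k<n}c_\delta(f^kz)$ along times for which $f^nz\to z$. This limit exists almost everywhere and is integrable when $\mathrm{Fix}(f)$ is finite [LC1, W]. Any arc from $x$ to $y$ may be used, simple in $\Sigma$ or not. Indeed, changing the arc changes the integral by the intersection of a cycle with the rotation vector of $\mu$, which is zero.

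If $c_\delta$ is bounded below, Birkhoff's theorem applied to its truncations shows that it is integrable. The definition then reads
$$A(x)-A(y)=\int_S c_\delta\,d\mu. \tag{1}$$
This is the formula used in [J], and we need it only in this case.

### Transverse foliations

An oriented topological foliation $\mathcal F$ of $S$ is *transverse* to $I$ if every trajectory is homotopic in $S$, with fixed ends, to a path crossing the leaves from right to left. Such foliations exist. As in [J, §2.3], we take the following facts about them from Le Calvez [LC1]; see also [LC2] for indices.

**(F1)** Every leaf converges at each end to a point of $X$, and its lifts are Brouwer lines. In other words, every leaf is a connexion.

**(F2)** The index $\operatorname{ind}(\mathcal F,x)$ is $1$ at sinks and sources. At every other $x\in X$ it is nonpositive and equals the Lefschetz index of $f$ at $x$.

For $z\in S$, let $\alpha(z)$ and $\omega(z)$ be the initial and final points of the leaf through $z$. For $x\in X$, put $\alpha(x)=\omega(x)=x$.

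### Graphs and barcodes

Consider two directed graphs with vertex set $X$. The graph $G(\mathcal F)$ has an edge $x\to y$ when some leaf goes from $x$ to $y$. The graph $G(>)$ has an edge $x\to y$ when some connexion does. Thus $G(\mathcal F)\subset G(>)$. We will see that both are connected and that $A$ decreases strictly along their edges.

For such a graph $G$, write $G_{<t}$, $G_{\le t}$, $G_{>t}$ and $G_{\ge t}$ for the subgraphs induced on the vertices whose action satisfies the indicated inequality. Components are taken without regard to direction. A vertex is a *sink* if no edge leaves it, a *source* if no edge enters it, and a *saddle* otherwise. For $G(\mathcal F)$ this agrees with the usual terminology for foliations, by Lemma 3.

Given $i:X\to\mathbb Z$, Joly's barcode $\mathcal B(G,A,i)$ consists of the following bars.

- **Type 0.** The bars $(\min A,\infty)$ and $(\max A,\infty)$.
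- **Type 1, at $t$.** For each component of $G_{\le t}$, list the components $C_1,\dots,C_n$ of $G_{<t}$ that it contains, with $\min_{C_1}A$ least. Take the bars $(\min_{C_j}A,\,t]$ for $j\ge2$.
- **Type 2, at $t$.** For each component of $G_{\ge t}$, list the components $C_1,\dots,C_n$ of $G_{>t}$ that it contains, with $\max_{C_1}A$ greatest. Take the bars $(t,\,\max_{C_j}A]$ for $j\ge 2$.
- **Type 3, at $t$.** Take $\max(0,k_t-m_t)$ copies of $(t,\infty)$. Here $k_t$ is the sum of $|i(x)|$ over the saddles of action $t$, and $m_t$ is the number of bars of types 1 and 2 at $t$.

Put $\beta_{\mathcal F}=\mathcal B(G(\mathcal F),A,\operatorname{ind}(\mathcal F,\cdot))$.

**Theorem A (Joly).** *Let $\mathcal F$ be any foliation transverse to $I$.*

1. *For every $t$, the components of $G(\mathcal F)_{<t}$ and of $G(>)_{<t}$ have the same vertex sets. The same holds for $G(\mathcal F)_{>t}$ and $G(>)_{>t}$.*
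2. *The graphs $G(\mathcal F)$ and $G(>)$ have the same sinks, sources and saddles.*
3. *The function $\operatorname{ind}(I,\cdot):=\operatorname{ind}(\mathcal F,\cdot)$ does not depend on $\mathcal F$, and*
$$\beta_{\mathcal F}=\beta_>:=\mathcal B\big(G(>),A,\operatorname{ind}(I,\cdot)\big).$$

*In particular, $\beta_{\mathcal F}$ depends only on $f$, the set $X$ and the action on $X$.*

**Reversal.** Reverse the orientation of $\Sigma$ and the direction of every arc and leaf. Left sides are unchanged, so all the hypotheses still hold. The edges are reversed, $\alpha$ and $\omega$ are exchanged, and $A$ becomes $-A$. So each statement about sublevels gives one about superlevels.

## 3. Proof of Theorem A

### Two lemmas on flux

**Lemma 1.** *Let $\delta$ be an arc from $x$ to $y$. Suppose that, outside a compact set, $L(\tilde\delta)$ agrees with a Borel set $E$ satisfying $\tilde f(E)\subset E$. Then $A(x)\ge A(y)$. If $\delta$ is a connexion, then $A(x)>A(y)$.*

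*Proof.* Write $L=L(\tilde\delta)$ and put
$$g(z)=\sum_{\tilde z\in\pi^{-1}(z)}(\mathbf 1_L-\mathbf 1_E)(\tilde z).$$
This function is bounded, because a compact subset of $\tilde S$ is covered by finitely many open sets on which $\pi$ is injective. Since $\tilde f$ maps the fibre over $z$ bijectively to the fibre over $f(z)$,
$$c_\delta(z)=g(fz)-g(z)+\sum_{\tilde z\in\pi^{-1}(z)}\big(\mathbf 1_E(\tilde f\tilde z)-\mathbf 1_E(\tilde z)\big).$$
Every term of the last sum is nonnegative. So $c_\delta$ is bounded below, and (1) gives
$$A(x)-A(y)\ge\int_S(g\circ f-g)\,d\mu=0.$$

If $\delta$ is a connexion, take $E=L$, so that $g=0$. The open set $\tilde f^{-1}(L)$ contains $\tilde\delta$, so the open set $\tilde f^{-1}(L)\setminus\overline L$ is nonempty. On its projection $c_\delta\ge1$. As $\mu$ has full support, the inequality is strict. ∎

**Lemma 2.** *Let $\gamma$ be a connexion from $x$ to $y$ and $\phi$ a connexion from $x'$ to $y'$, with $\{x,y\}\cap\{x',y'\}=\emptyset$. Suppose that a lift $\tilde\gamma$ has an initial ray and a final ray on opposite sides of a lift $\tilde\phi$. Then $A(x)\ge A(y')$.*

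*Proof.* The set $\tilde\gamma\cap\tilde\phi$ is nonempty. It is compact, since the compact set $\phi([0,1])$ contains neither $x$ nor $y$. Follow $\tilde\gamma$ until it first meets $\tilde\phi$, and then follow $\tilde\phi$ forward. The resulting line $\tilde\delta$ lifts an arc from $x$ to $y'$.

Near infinity, $\tilde\gamma\cup\tilde\phi$ consists of four disjoint rays. By Schoenflies' theorem they cut a neighbourhood of infinity into four sectors. By hypothesis the rays of $\tilde\gamma$ and $\tilde\phi$ alternate, like those of two coordinate axes. Near infinity, $\tilde\delta$ consists of the initial ray of $\tilde\gamma$ and the final ray of $\tilde\phi$. So, outside a compact set, $L(\tilde\delta)$ agrees with
$$E=\begin{cases}L(\tilde\gamma)\cap L(\tilde\phi)&\text{if $\tilde\gamma$ starts on the left of $\tilde\phi$ (a left turn),}\\ L(\tilde\gamma)\cup L(\tilde\phi)&\text{if $\tilde\gamma$ starts on the right of $\tilde\phi$ (a right turn).}\end{cases}$$
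In both cases $\tilde f(E)\subset E$. Apply Lemma 1. ∎

### Two lemmas on foliations

**Lemma 3.** *Every $z\in\Sigma$ has a neighbourhood $N$ such that, for each $z'\in N$, there is a directed path in $G(\mathcal F)$, possibly of length zero, from $\omega(z)$ to $\omega(z')$.*

*Proof.* We use the continuity of leaves given by flow boxes: if $a_n\to a$ in $S$, then each compact leaf segment starting (or ending) at $a$ is a uniform limit of leaf segments starting (or ending) at $a_n$.

Suppose the lemma fails. Choose a counterexample $z$ for which $x=\omega(z)$ has least action. There are points $z_n\to z$ with no directed path from $x$ to $\omega(z_n)$. In particular $\omega(z_n)\ne x$. After passing to a subsequence and sliding the $z_n$ forward along their leaves, we may assume $z_n\to x$.

Let $D$ be a closed disc about $x$ with $D\cap X=\{x\}$. For large $n$, the forward half-leaf of $z_n$ starts inside $D$ and leaves it. Let $w_n$ be its first point on $\partial D$. We may assume $w_n\to w\in\partial D$.

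Any compact leaf segment ending at $w$ is a limit of segments ending at $w_n$. These stay away from $x$, so for large $n$ they miss $z_n$. They therefore lie between $z_n$ and $w_n$, hence in $D$. Thus the backward half-leaf of $w$ lies in $D$, and $\alpha(w)=x$.

So $x\to\omega(w)$ is an edge, and $A(\omega(w))<A(x)$ by Lemma 1. By minimality, the lemma holds at $w$. For large $n$ there is then a directed path from $\omega(w)$ to $\omega(w_n)=\omega(z_n)$. Preceding it by the edge $x\to\omega(w)$ gives a contradiction. ∎

Since $A$ decreases along directed paths, Lemma 3 has the following consequence.

> **(∗)** The set $U_t=\{z\in\Sigma: A(\omega(z))<t\}$ is open. The map sending $z\in U_t$ to the component of $\omega(z)$ in $G(\mathcal F)_{<t}$ is locally constant.

Taking $t$ large shows that $G(\mathcal F)$ is connected.

For the next lemma, recall the classical properties of a nonsingular foliation of the plane [HR]. Each leaf is a properly embedded line. It meets a flow box in at most one plaque, and it separates the two sides of that plaque.

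**Lemma 4.** *Let $K$ be a closed union of leaves of a nonsingular foliation of $\mathbb R^2$. If $p$ and $q$ lie in different components of $\mathbb R^2\setminus K$, then a single leaf in $K$ separates them.*

*Proof.* Let $V$ be the component of $p$. Both $V$ and $\partial V\subset K$ are unions of leaves, and $q\notin\overline V$. On a path from $p$ to $q$, let $r$ be the last point in $\overline V$. Let $\lambda\subset\partial V$ be the leaf through $r$.

Take a flow box with coordinates $(u,v)\in(-1,1)^2$, plaques $\{u=\text{const}\}$, and $r=(0,0)$. The set $V$ contains some plaque $\{u=u_0\}$, say with $u_0>0$. For $0<c<u_0$, the leaf through $\{u=c\}$ separates that plaque from $r\in\overline V$. It therefore meets the connected set $V$, and so lies in $V$. Hence $V\supset\{0<u<u_0\}$.

Just after $r$, the path must then lie in $\{u<0\}$, on the side of $\lambda$ opposite to $V$. It never meets $\lambda\subset\overline V$ again. So $\lambda$ separates $p$ from $q$. ∎

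### Conclusion of the proof

*Part 1.* We have $G(\mathcal F)\subset G(>)$, and superlevels follow from sublevels by reversal. So it suffices to take a connexion $\gamma$ from $x$ to $y$ with $A(x)<t$, and to show that $x$ and $y$ lie in one component of $G(\mathcal F)_{<t}$.

By Lemma 1, both $x$ and $y$ lie in the open set $U_t$. Choose $\varepsilon>0$ such that $\gamma([0,\varepsilon])$ and $\gamma([1-\varepsilon,1])$ lie in $U_t$. Fix a lift $\tilde\gamma$ and put
$$p=\tilde\gamma(\varepsilon),\qquad q=\tilde\gamma(1-\varepsilon),\qquad K=\pi^{-1}(S\setminus U_t).$$
Then $K$ is a closed union of lifted leaves. It misses the ray of $\tilde\gamma$ up to $p$ and the ray from $q$ on.

Suppose that a leaf $\tilde\phi\subset K$ separates $p$ from $q$. Then it separates these two rays. It lifts a connexion from some $x'$ to some $y'$, with
$$A(x')>A(y')\ge t>A(x)>A(y).$$
The four points are distinct, so Lemma 2 gives $A(x)\ge A(y')$, a contradiction.

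By Lemma 4, some path joins $p$ to $q$ in $\tilde S\setminus K$. Its projection, together with the two end pieces of $\gamma$, joins $x$ to $y$ in $U_t$. By (∗), $x$ and $y$ lie in one component of $G(\mathcal F)_{<t}$.

*Part 2.* Since $X$ is finite, part 1 also holds with $\le t$ and $\ge t$. In either graph $G$, the action decreases strictly along edges. So $x$ is a sink exactly when $\{x\}$ is a component of $G_{\le A(x)}$. Hence the sinks agree. The sources agree by reversal, and then so do the saddles.

*Part 3.* Apart from $A$ and $i$, the definition of $\mathcal B(G,A,i)$ involves only the components and the saddles just compared. Thus $\mathcal B(G(\mathcal F),A,i)=\mathcal B(G(>),A,i)$ for every $i$. By part 2 the set of saddles does not depend on $\mathcal F$, so by (F2) neither does the index. This proves $\beta_{\mathcal F}=\beta_>$.

Finally, $G(>)$ depends on $I$ only through $X$ and $\tilde f$. If $\chi(S)<0$, then $\pi_1(S)$ has trivial centre, so $\tilde f$ is the only lift of $f$ commuting with the deck transformations. Otherwise, since $|X|\ge2$, the surface $S$ is a twice-punctured sphere, and the barcode consists of the two bars of type 0. In both cases it is determined by $f$, $X$ and $A$. ∎

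## 4. The comparison theorems

In this section $G=G(\mathcal F)$, and homology has coefficients in $\mathbb Z/2$. We use standard facts about persistence: the elder rule and stability [EH], and the normal form of a filtered complex [B].

Let $B$ be a finite barcode graded in degrees $0,1,2$, with no finite bar in degree 2. Write $B_0$ for its degree-0 part. Let $B^\vee$ consist of a bar $(-b,-a]$ for each finite degree-1 bar $(a,b]$, and a bar $(-c,\infty)$ for each degree-2 bar $(c,\infty)$.

**Lemma 5.** *Suppose that:*

- *(i) $B_0$ is the barcode of $t\mapsto H_0(G_{<t})$;*
- *(ii) $B^\vee$ is the barcode of $t\mapsto H_0(G_{>-t})$;*
- *(iii) for $t\notin A(X)$, the number of bars containing $t$, counted with sign $(-1)^{\deg}$, is $\sum_{A(x)<t}\operatorname{ind}(\mathcal F,x)$.*

*Then $B=\beta_{\mathcal F}$ after forgetting degrees.*

*Proof.* The rule defining bars of type 1 is the elder rule, and $G$ is connected. So by (i), $B_0$ consists of $(\min A,\infty)$ and the bars of type 1. Each sink accounts for the birth of one of these bars.

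Likewise, by (ii), the only degree-2 bar is $(\max A,\infty)$, and the finite degree-1 bars are those of type 2. Each source accounts for the death of one of these finite bars or for the birth of the degree-2 bar.

It remains to find the number $n_t$ of degree-1 bars $(t,\infty)$. Let $e_t$ be the number of sinks and sources of action $t$. At $t$, the signed number of bars jumps by $e_t-m_t-n_t$. By (F2), the sum of indices jumps by $e_t-k_t$. So (iii) gives $n_t=k_t-m_t$, and these are exactly the bars of type 3. ∎

### Generic foliations

Call $\mathcal F$ *generic* if no leaf joins two saddles and each saddle is topologically a standard one, with two incoming and two outgoing leaves.

Let $C_0$, $C_1$ and $C_2$ be the $\mathbb Z/2$-vector spaces spanned by the sinks, the saddles and the sources. Let $\partial:C_j\to C_{j-1}$ count leaves modulo 2. Let $C^t$ be spanned by the generators of action less than $t$. Joly's barcode $B_{\rm gen}(\mathcal F)$ is the barcode of $t\mapsto H_*(C^t)$.

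**Theorem B.** *For every generic transverse foliation, $\partial^2=0$ and $B_{\rm gen}(\mathcal F)=\beta_{\mathcal F}$. In particular, $B_{\rm gen}(\mathcal F)$ does not depend on $\mathcal F$.*

We do not assume that $X=\mathrm{Fix}(f)$ or that $A$ is injective.

*Proof.* Let $u$ be a source. By Lemma 3 and reversal, there is a punctured disc $N_u$ about $u$ on which $\alpha=u$.

Finitely many leaves go from $u$ to saddles. Take a loop in $N_u$ around $u$ that crosses each of them once. Away from these crossings, $\omega$ is a locally constant sink, by Lemma 3. On the two sides of a leaf ending at a saddle $s$, nearby leaves follow the two leaves leaving $s$. So $\omega$, viewed in $C_0$, jumps there by $\partial s$. The jumps around the loop add up to zero, and their sum is $\partial\partial u$. Hence $\partial^2=0$.

We now check the conditions of Lemma 5 for $B=B_{\rm gen}(\mathcal F)$.

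(i) Let $\Gamma$ be the subgraph of $G$ induced on the sinks and saddles. The definition of $\partial$ gives $H_0(C^t)=H_0(\Gamma_{<t})$. We obtain $G_{<t}$ from $\Gamma_{<t}$ by adding sources in order of increasing action. For a source $u$, the connected set $N_u$ lies in $U_{A(u)}$ and meets every leaf leaving $u$. By (∗), all neighbours of $u$ lie in one component of $G_{<A(u)}$, which is already present. So adding $u$ neither creates nor merges components. Thus $H_0(C^t)=H_0(G_{<t})$, naturally in $t$.

(ii) Order the generators by action, breaking ties arbitrarily. By [B], a degree-preserving triangular change of basis splits $C$ into pairs $\partial e_x=e_y$ and unpaired cycles $e_z$. These give the bars $(A(y),A(x)]$ and $(A(z),\infty)$.

The complex of the reversed foliation is the transpose of $C$, filtered by $-A$. The dual basis splits it, and gives the bars $(-A(x),-A(y)]$ and $(-A(z),\infty)$. Its degree-0 barcode is therefore $B^\vee$. Now apply (i) to the reversed foliation.

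(iii) Saddles have index $-1$, so both numbers equal the Euler characteristic of $C^t$.

Lemma 5 gives the equality, and Theorem A gives the independence. ∎

### Autonomous Hamiltonians

Let $\mu$ come from an area form, and let $I$ be the Hamiltonian flow of a smooth function $H$. We choose signs so that the flow crosses the descending gradient lines of $H$ from right to left. The flux across a path from $x$ to $y$ is $H(x)-H(y)$, so we may normalise $A=H|_X$.

**Theorem C.** *Suppose that $H$ has finitely many critical points, possibly degenerate, and that they are the only fixed points of $f$. Then, for every transverse foliation $\mathcal F$, the barcode $\beta_{\mathcal F}$ is the barcode $B$ of $t\mapsto H_*(\{H<t\})$.*

*Proof.* By Theorem A we may take $\mathcal F$ to consist of the descending gradient lines of $H$. We check the conditions of Lemma 5.

(i) We have $\{H<t\}\subset U_t$. By (∗), $\omega$ induces a map from the components of $\{H<t\}$ to those of $G_{<t}$. It is a bijection, because $\{H<t\}$ contains every vertex of $G_{<t}$, every leaf defining an edge of $G_{<t}$, and the forward half-leaf of each of its own points.

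(ii) The barcode $B^\vee$ is the degree-0 sublevel barcode of $-H$. This is the symmetry theorem of [CEH]. For Morse functions it is the transposition argument above, applied to the Morse complex, and it passes to uniform limits by stability. Now apply (i) to $-H$.

(iii) This is the Poincaré–Hopf formula on $\{H\le t\}$. ∎

In positive genus, the Floer barcode of a sufficiently small autonomous Hamiltonian is its sublevel barcode. See [PRSZ, Example 8.2.4] for Morse functions; degenerate barcodes are defined as limits. With this standard identification, which Joly also uses, Theorems B and C show that $B_{\rm gen}(\mathcal F)$ is the Floer barcode in that case. This is [J, Theorem 1.3].
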